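\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\def\mE{\mathcal E}
\def\mP{\mathcal P}
\def\op{\mathrm{op}}
\begin{document}

\begin{center}{\Large Jacobi matrices and the operator growth bound on chaos\\[1mm] at finite temperature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
{\small\textbf{Abstract.} The conjectured bound of the Lyapunov exponent by the growth rate of the Lanczos coefficients is proved for spin systems with bounded interaction per site above a size-independent temperature. For small perturbations of commuting Hamiltonians it is proved at any prescribed temperature. The main step is a Bernstein inequality for Gibbs states.

\noindent\textbf{Keywords:} Jacobi matrices, Krylov complexity, Gibbs states, Bernstein inequality.}
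\end{quote}

\footnotetext{AMS subject classifications: 47B36, 81Q50, 82B10.}

\bigskip

\section{Introduction}
In 2019 Parker, Cao, Avdoshkin, Scaffidi and Altman \cite{PCASA} conjectured that the Lyapunov exponent of a quantum many-body system at finite temperature is controlled by the Jacobi matrix of its two-point function. We state the conjecture for $N$ spins $\frac12$.

Every operator on $(\mathbb C^2)^{\otimes N}$ is uniquely a sum $X=\sum x_PP$ over \emph{strings} $P$, that is, tensor products of the matrices $I,\sigma^1,\sigma^2,\sigma^3$. We write $i\in P$ if the $i$-th factor is not $I$, and $|P|$ for the number of such sites. The \emph{degree} and the \emph{strength} of $X$ are
\[ \deg X=\max_{x_P\ne0}|P| \qquad\text{and}\qquad \max_i\sum_{P\ni i}|x_P| . \]
Let $H=H^*$ have degree at most $k$, where $k\ge2$. Put $L=[H,\,\cdot\,]$ and $\rho=e^{-\beta H}/\tr e^{-\beta H}$, $\beta\ge0$. A probability measure $g$ on $[0,1]$ defines the thermal scalar product
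\begin{equation}\label{product}
\langle X,Y\rangle=\int_0^1\tr\left(\rho^{1-\theta}X^*\rho^{\theta}Y\right)dg(\theta),\qquad \|X\|^2=\langle X,X\rangle ,
\end{equation}
with respect to which $L$ is selfadjoint. The conjecture concerns the Wightman product, for which $g$ is the unit mass at $1/2$. Let
\[ \mE(X,Y)=\sum_{i=1}^N\sum_{\nu=1}^3\left\langle[\sigma_i^\nu,X],[\sigma_i^\nu,Y]\right\rangle . \]

Take an operator $O$ with $\deg O\le k$ and $\|O\|=1$, and let $O(t)=e^{itL}O$. Its out-of-time-order correlator, summed over the sites, is
\[ C(t)=\mE(O(t),O(t)). \]
Orthonormalising $O,LO,L^2O,\dots$ we obtain vectors $O_0,O_1,\dots$ on which $L$ acts by a Jacobi matrix
\[ \begin{pmatrix} a_0&b_1&0&\cdots\\ b_1&a_1&b_2&\cdots\\ 0&b_2&a_2&\cdots\\ \cdots&\cdots&\cdots&\cdots\end{pmatrix}. \]
The $b_n$ are called the Lanczos coefficients, and
\[ K(t)=\sum_n n\,|\langle O_n,O(t)\rangle|^2 \]
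is called the Krylov complexity. Both depend only on the spectral measure $\mu$, given by $\langle O,O(t)\rangle=\int e^{itx}d\mu$. Replacing $O_n$ by the orthonormal polynomials and $O(t)$ by $e^{itx}$, one defines $b_n(\mu)$ and $K(t;\mu)$ for any probability measure with finite moments. If its support is finite, we set $b_n=0$ after the matrix terminates.

For a sequence of systems with $N\to\infty$ whose spectral measures $\mu_N$ converge weakly to $\mu$, put
\[ \lambda_L=\limsup_{t\to\infty}\frac1t\ln\Big(1+\limsup_{N\to\infty}C_N(t)\Big), \]
\[ \lambda_K=\limsup_{t\to\infty}\frac1t\ln\big(1+K(t;\mu)\big),\qquad \alpha=\limsup_{n\to\infty}\frac{b_n(\mu)}n . \]
The conjecture of \cite{PCASA} is the inequality
\begin{equation}\label{conj} \lambda_L\le2\alpha . \end{equation}
It was proposed as a sharpening of the bound $\lambda_L\le2\pi/\beta$ of Maldacena, Shenker and Stanford \cite{MSS}, which loses its content as $\beta\to0$. Avdoshkin, Dymarsky and Smolkin \cite{ADS} put forward the version $\lambda_L\le\lambda_K$, suited to irregular Lanczos coefficients.

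For $\beta=0$ the inequality \eqref{conj} was proved in \cite{PCASA} by estimating $C(t)$ through $K(t)$. For $\beta>0$ it is supported by calculations in the Sachdev--Ye--Kitaev model and related large-$N$ models \cite{PCASA,GKZ}. We do not know of an earlier proof at any $\beta>0$ for a general class of Hamiltonians.

We consider two classes. No geometry is imposed on the sites, so both contain systems on expander graphs, where exponential growth of $C(t)$ is expected \cite{BGL}.
\begin{itemize}
\item[(A)] $H$ has strength at most $J$, and $\beta\le1/(4kJ)$.
\item[(B)] $\beta$ is arbitrary and $H=H_0+H_1$, where both terms are selfadjoint and of degree at most $k$. The strings of $H_0$ commute, each site belongs to at most $D$ of them, and $H_0$ has strength at most $J$. The strength of $H_1$ is at most $\varepsilon$, where $\varepsilon=\varepsilon(k,D,J,\beta)>0$ is chosen in the proof.
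\end{itemize}
Below, $\Lambda=78k$ in the case (A). In the case (B) the constant $\Lambda$ depends only on $k,D,J,\beta$.

\begin{theorem}\label{main}
Assume \textup{(A)} or \textup{(B)}. Then for every product \eqref{product}, every $N$ and every real $t$,
\begin{equation}\label{CK} C(t)\le12k\Lambda\,\big(1+K(t)\big). \end{equation}
Consider a sequence of such systems with the same constants and the same $\beta$. Suppose that the sums of the moduli of the string coefficients of $O$ are bounded and that $\mu_N\to\mu$ weakly. Then
\[ \lambda_L\le\lambda_K\le2\alpha . \]
\end{theorem}

This is deduced from an inequality of Bernstein type, in which the degree of the second operator is unrestricted.

\begin{theorem}\label{bern}
Assume \textup{(A)} or \textup{(B)}. Then for every product \eqref{product} and all operators $X,Y$,
\begin{equation}\label{B} |\mE(X,Y)|\le\Lambda\,\deg X\,\|X\|\,\|Y\| . \end{equation}
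\end{theorem}

Let us indicate where the difficulty lies. For $\beta=0$ the strings are orthonormal and diagonalise $\mE$, with $\mE(P,P)=8|P|$, so \eqref{B} is immediate. For $\beta>0$ both properties are lost. Nor can one compare the norm with the one at $\beta=0$: already for $X=H=\sum\sigma_i^3$ the number $\|X\|^2$ equals $N$ at $\beta=0$ and is of order $N^2$ at any fixed $\beta>0$. Our proof is an induction on the degree and uses no orthogonality. It is modelled on the standard estimate of the Gaussian divergence operator \cite[Section 1.3]{Nualart}, with the canonical commutation relations replaced by a summability estimate.

We do not prove the conjecture in full. The theorems leave open strongly noncommuting Hamiltonians at low temperature. They also leave open models of unbounded strength, such as the dense Sachdev--Ye--Kitaev model. The next result shows that the first of these cases cannot be reached through \eqref{B}. It is not a counterexample to \eqref{conj}.

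\begin{theorem}\label{tree}
There are Hamiltonians of degree $2$ and strength $3$ on arbitrarily many sites for which, with the Wightman product at $\beta=8$, some $X\ne0$ satisfies
\[ \mE(X,X)\ge\tfrac12N^2\|X\|^2 . \]
Since $\deg X\le N$, no constant independent of $N$ makes \eqref{B} true for them.
\end{theorem}

In a wider setting, Theorem \ref{main} is a statement about the moment problem. The right hand side of \eqref{CK} is determined by the moments of one scalar measure, while the left hand side is a sum of four-point functions over the whole system. The inequality converts estimates for weighted polynomial approximation of $e^{itx}$ into estimates for the spreading of operators.

\section{Proof of the theorems}

\subsection{Preliminaries}
The operator norm is denoted by $\|\cdot\|_\op$, and for real $s$ we write $X^{(s)}=e^{sL}X=e^{sH}Xe^{-sH}$.

\begin{definition}
For $\kappa\ge0$ and $X=\sum x_PP$ let $|X|_\kappa=\sum_P|x_P|e^{\kappa|P|}$.
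\end{definition}

The norm $|\cdot|_0$ is submultiplicative, and the H\"older inequality for Schatten norms gives
\begin{equation}\label{norms} \|X\|\le\|X\|_\op\le|X|_0 . \end{equation}
We shall list the steps of the argument first and supply the verifications afterwards, under the same numbers. One estimate is needed in several places. It is a weighted form of the classical bound for the commutator series, cf.\ \cite[Section 6.2.1]{BR}.

\begin{lemma}\label{series}
Let $G(u)$ be a continuous family of operators of degree at most $k$ and strength at most $J$, and let $Y'(u)=[G(u),Y(u)]$ for $u$ between $0$ and $s$. Then
\[ |Y(s)|_\kappa\le|Y(0)|_{\kappa'}\qquad\text{whenever}\quad e^{-k\kappa'}\le e^{-k\kappa}-2kJ|s| . \]
\end{lemma}

The family $G$ is not assumed to be selfadjoint. This matters in the case (B), where it comes from an interaction picture in imaginary time.

\begin{proof}
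By linearity we may take $Y(0)$ to be a string of degree $m$. Strings without common sites commute. Hence for any $Z$,
\[ |[G(u),Z]|_0\le2J\deg Z\,|Z|_0,\qquad \deg[G(u),Z]\le\deg Z+k . \]
The $n$-th term of the Dyson series for $Y(s)$ is an integral of $n$-fold commutators over a simplex of volume $|s|^n/n!$, and has degree at most $m+nk$. Therefore
\begin{align*}
|Y(s)|_\kappa&\le\sum_{n\ge0}e^{\kappa(m+nk)}\frac{(2J|s|)^n}{n!}\prod_{l=0}^{n-1}(m+lk)\\
&=\left(e^{-k\kappa}-2kJ|s|\right)^{-m/k}\le e^{\kappa'm}
\end{align*}
by the binomial series.
\end{proof}

\subsection{Plan of the proof}

Step 1 -- One product and one direction. Fix $\theta\in[0,1]$ and $\nu\in\{1,2,3\}$. Put $V_i=\sigma_i^\nu$ and $\delta_i=[V_i,\,\cdot\,]$. Until the end of Step 5, norms and adjoints refer to the product \eqref{product} with $g$ the unit mass at $\theta$. It suffices to prove that
\begin{equation}\label{goal}
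\Big\|\sum_i\delta_i^*\delta_iX\Big\|\le\Lambda_0\deg X\,\|X\|
\end{equation}
with $\Lambda_0$ independent of $\theta$ and $\nu$. Indeed, pair the sum with $Y$, add over $\nu$, integrate against $g$ and apply the Cauchy--Schwarz inequality to the integral. This gives \eqref{B} for any $\Lambda\ge3\Lambda_0$.

\smallskip
Step 2 -- Imaginary time. There are $0\le\kappa_1<\kappa_2\le\kappa_3$, depending only on the constants in (A) or (B), such that for all $X$
\begin{equation}\label{kappa}
|X^{(s)}|_0\le|X|_{\kappa_1}\quad(|s|\le\beta/2),\qquad |X^{(s)}|_{\kappa_2}\le|X|_{\kappa_3}\quad(|s|\le\beta).
\end{equation}
In the case (A) one can take $e^{-k\kappa_1}=3/4$, $e^{-k\kappa_2}=5/8$, $e^{-k\kappa_3}=1/8$.

\smallskip
Step 3 -- Commutation relations. As operators on the Hilbert space of Step 1, the $\delta_i$ satisfy
\begin{equation}\label{ccr}
\|\delta_i\|^2\le\Delta,\qquad\sum_j\big\|[\delta_i,\delta_j^*]\big\|\le\Gamma
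\end{equation}
for every $i$, where
\[ \Delta=4e^{2\kappa_1},\qquad\Gamma=\frac{4e^{\kappa_3-1}}{\kappa_2-\kappa_1}. \]
We set $\Lambda_0=\Delta+\Gamma$. In the case (A), since $k\ge2$,
\[ \Lambda_0\le\frac{16}3+\frac{4\sqrt8\,k}{e\ln(6/5)}\le26k . \]

\smallskip
Step 4 -- The divergence estimate. For every set of sites $T$ and all operators $Y_i$, $i\in T$,
\begin{equation}\label{div}
\Big\|\sum_{i\in T}\delta_i^*Y_i\Big\|^2\le\sum_{i\in T}\ \sum_{j\in T\setminus\{i\}}\|\delta_jY_i\|^2+\Lambda_0\sum_{i\in T}\|Y_i\|^2 .
\end{equation}
The coefficient of the double sum is exactly $1$. A larger one would make the constant in the next step exponential in the degree.

\smallskip
Step 5 -- Induction. Let $\mP(T,m)$ be the span of the strings having at most $m$ sites in $T$, with no restriction outside $T$. For $X\in\mP(T,m)$,
\begin{equation}\label{ind}
\sum_{i\in T}\|\delta_iX\|^2\le\Lambda_0m\|X\|^2,\qquad\Big\|\sum_{i\in T}\delta_i^*\delta_iX\Big\|\le\Lambda_0m\|X\| .
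\end{equation}
Taking for $T$ the set of all sites we get \eqref{goal}. This proves Theorem \ref{bern}.

\smallskip
Step 6 -- Dyadic blocks of the Jacobi matrix. We return to a general $g$. Write $O(t)=\sum_{p\ge0}X_p$, where $X_p$ is the projection of $O(t)$ on the span of the $O_n$ with $2^p\le n+1<2^{p+1}$. Since $\deg O_n\le k(n+1)$, we have $\deg X_p\le k2^{p+1}$. The form $\mE$ is Hermitian, so \eqref{B} may be applied to $\mE(X_p,X_q)$ with the smaller of the two degree bounds. With $y_p=2^{p/2}\|X_p\|$ this gives
\[ C(t)\le2k\Lambda\sum_{p,q}2^{\min(p,q)}\|X_p\|\,\|X_q\|=2k\Lambda\sum_{p,q}2^{-|p-q|/2}y_py_q . \]
As $\sum_{l\in\mathbb Z}2^{-|l|/2}<6$, the last sum is at most $6\sum y_p^2$, and $\sum y_p^2\le1+K(t)$. This is \eqref{CK}.

\smallskip
Step 7 -- The infinite system. Let $E_n(t;\mu)$ be the distance in $L^2(\mu)$ from $e^{itx}$ to the polynomials of degree less than $n$. If $\int e^{\tau|x|}d\mu\le M$ for some $\tau>0$, then
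\begin{equation}\label{tail}
E_n(t;\mu)^2\le M\tanh^{2n}\frac{\pi t}{2\tau},\qquad K(t;\mu)=\sum_{n\ge1}E_n(t;\mu)^2 .
\end{equation}
The measures $\mu_N$ and $\mu$ of Theorem \ref{main} satisfy this assumption with common $\tau$ and $M$, and consequently
\[ \limsup_{N\to\infty}K(t;\mu_N)\le K(t;\mu). \]
Together with \eqref{CK} this yields $\lambda_L\le\lambda_K$.

\smallskip
Step 8 -- The exponent. If $b_n(\mu)\le\alpha'n+c$ for all $n$, with $\alpha'>0$ and $c\ge0$, then for $t\ge0$
\begin{equation}\label{gron} K(t;\mu)\le\frac{\alpha'+2c}{2\alpha'}\left(e^{2\alpha't}-1\right). \end{equation}
Every $\alpha'>\alpha$ is admissible, so $\lambda_K\le2\alpha$. This proves Theorem \ref{main}.

\smallskip
Step 9 -- Low temperature. Let the sites be the $N=2^{h+1}-1$ vertices of the complete binary tree of depth $h\ge2$. Let $V$ be the matrix $\sigma^1$ at the root, and let
\[ H=\sum_{v\text{ is a child of }u}\sigma_u^3\sigma_v^1 . \]
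This interaction and the counting of growing clusters are adapted from Bouch's construction on the square lattice \cite{Bouch}. For the Wightman product and $X=\rho^{-1/2}$,
\begin{equation}\label{low} \|[V,X]\|^2\ge2(\beta/4)^{2h}\|X\|^2 . \end{equation}
At $\beta=8$ the factor is $2\cdot4^h\ge N^2/2$, which proves Theorem \ref{tree}.

\subsection{Details}

\textbf{2)} In the case (A) apply Lemma \ref{series} with $G=H$. We have $2kJ|s|\le1/4$ for $|s|\le\beta/2$ and $2kJ|s|\le1/2$ for $|s|\le\beta$, and the stated values of $\kappa_1,\kappa_2,\kappa_3$ follow.

In the case (B) let $L_0=[H_0,\,\cdot\,]$ and $|s|\le\beta$. Call two sites neighbours if they coincide or belong to a common string of $H_0$. Each site has at most $w=1+Dk$ neighbours. For a string $P$, let $H_P$ be the sum of the terms of $H_0$ that anticommute with $P$. The terms of $H_0$ commute with each other, so
\[ e^{sL_0}P=e^{2sH_P}P . \]
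This operator acts only on neighbours of the sites of $P$. Its norm $|\cdot|_0$ is at most $e^{2\beta J|P|}$, because $|H_P|_0\le J|P|$. Thus
\begin{equation}\label{free} |e^{sL_0}X|_\kappa\le|X|_{w\kappa+2\beta J}. \end{equation}
For the same reason $G(u)=e^{-uL_0}H_1$ has degree at most $wk$ for $|u|\le\beta$. A term of $H_1$ contributes to the strings of $G(u)$ containing a given site only if it contains a neighbour of that site. Hence the strength of $G(u)$ is at most $w\varepsilon e^{2\beta Jk}$.

Put $\Phi(\kappa)=w\kappa+2\beta J+1$ and
\[ \kappa_1=\Phi(0),\qquad\kappa_2=\kappa_1+1,\qquad\kappa_3=\Phi(\kappa_2). \]
Choose $\varepsilon>0$ so that
\[ 2w^2k\beta\varepsilon\,e^{2\beta Jk}\le e^{-wk\kappa_3}\left(1-e^{-wk}\right). \]
The function $Y(u)=e^{-uL_0}e^{uL}X$ solves $Y'=[G,Y]$. Lemma \ref{series}, with $wk$ in place of $k$, gives $|Y(s)|_\kappa\le|X|_{\kappa+1}$ for all $\kappa\le\kappa_3$. Since $X^{(s)}=e^{sL_0}Y(s)$, we obtain from \eqref{free} that $|X^{(s)}|_\kappa\le|X|_{\Phi(\kappa)}$ for $0\le\kappa\le\kappa_2$. This contains \eqref{kappa}.

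\medskip
\textbf{3)} Let $|s|\le\beta/2$. By \eqref{norms} and \eqref{kappa}, $\|V_i^{(s)}\|_\op\le e^{\kappa_1}$. Next,
\[ \big[V_i^{(s)},V_j^{(-s)}\big]=e^{-sL}\big[V_i^{(2s)},V_j\big]. \]
Write $V_i^{(2s)}=\sum z_PP$. The commutator $[P,V_j]$ vanishes unless $j\in P$. When it does not vanish, it is a string of degree $|P|$ times a number of modulus $2$. Using \eqref{kappa} twice, and the inequality $xe^{-ax}\le1/(ea)$ in between, we get
\begin{align}
\sum_j\big\|\big[V_i^{(s)},V_j^{(-s)}\big]\big\|_\op&\le\sum_j\big|\big[V_i^{(2s)},V_j\big]\big|_{\kappa_1}\le2\sum_P|z_P|\,|P|\,e^{\kappa_1|P|}\nonumber\\
&\le\frac{2\,|V_i^{(2s)}|_{\kappa_2}}{e(\kappa_2-\kappa_1)}\le\frac\Gamma2 .\label{row}
\end{align}

The map $X\mapsto\xi=\rho^{\theta/2}X\rho^{(1-\theta)/2}$ is unitary from our Hilbert space onto the space of matrices with the Hilbert--Schmidt product. It takes $\delta_i$ to the operator
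\[ d_i\xi=A_i\xi-\xi B_i,\qquad A_i=V_i^{(-\theta\beta/2)},\quad B_i=V_i^{((1-\theta)\beta/2)} . \]
In particular $\|\delta_i\|\le2e^{\kappa_1}$. The adjoint is $d_j^*\xi=A_j^*\xi-\xi B_j^*$. Left multiplications commute with right ones, so
\[ [d_i,d_j^*]\xi=[A_i,A_j^*]\xi-\xi[B_i,B_j^*]. \]
Since $(V_j^{(s)})^*=V_j^{(-s)}$, the estimate \eqref{row} applies to both commutators on the right. This proves \eqref{ccr}.

\medskip
\textbf{4)} All the sums are over $T$. Writing $\delta_i\delta_j^*=\delta_j^*\delta_i+[\delta_i,\delta_j^*]$ we have
\[ \Big\|\sum_i\delta_i^*Y_i\Big\|^2=\sum_{i,j}\langle\delta_jY_i,\delta_iY_j\rangle+\sum_{i,j}\big\langle Y_i,[\delta_i,\delta_j^*]Y_j\big\rangle . \]
The modulus of the first sum is at most
\[ \frac12\sum_{i,j}\left(\|\delta_jY_i\|^2+\|\delta_iY_j\|^2\right)\le\sum_{i\ne j}\|\delta_jY_i\|^2+\Delta\sum_i\|Y_i\|^2 . \]
The numbers $c_{ij}=\|[\delta_i,\delta_j^*]\|$ are symmetric in $i,j$, because $[\delta_i,\delta_j^*]^*=[\delta_j,\delta_i^*]$. Hence the modulus of the second sum is at most
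\[ \frac12\sum_{i,j}c_{ij}\left(\|Y_i\|^2+\|Y_j\|^2\right)\le\Gamma\sum_i\|Y_i\|^2 . \]
Adding the two estimates gives \eqref{div}.

\medskip
\textbf{5)} We prove \eqref{ind} for all $T$ simultaneously by induction on $m$. If $m=0$, then $\delta_iX=0$ for every $i\in T$. Let $m\ge1$, and put
\[ Y_i=\delta_iX,\qquad S=\sum_{i\in T}\|Y_i\|^2,\qquad Z=\sum_{i\in T}\delta_i^*Y_i . \]
The map $\delta_i$ annihilates the strings not containing $i$, and changes the other strings only at the site $i$. Therefore $Y_i\in\mP(T\setminus\{i\},m-1)$, and by the induction hypothesis
\[ \sum_{j\in T\setminus\{i\}}\|\delta_jY_i\|^2\le\Lambda_0(m-1)\|Y_i\|^2 . \]
Substitution in \eqref{div} gives $\|Z\|^2\le\Lambda_0mS$. On the other hand $S=\langle Z,X\rangle$, so
\[ S^2\le\|Z\|^2\|X\|^2\le\Lambda_0mS\|X\|^2 . \]
This is the first inequality in \eqref{ind}. Inserting it in $\|Z\|^2\le\Lambda_0mS$ gives the second.

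\medskip
\textbf{7)} Let $\Pi_n$ be the projection in $L^2(\mu)$ on the polynomials of degree less than $n$. The vector function $F(z)=(I-\Pi_n)e^{izx}$ is holomorphic in the strip $|\operatorname{Im}z|<\tau/2$ and has norm at most $\sqrt M$ there. It vanishes to order at least $n$ at $z=0$. The function $\tanh(\pi z/(2\tau))$ maps the strip conformally onto the unit disc and fixes the origin. The Schwarz lemma, applied to the scalar products of $F$ with unit vectors, gives the inequality in \eqref{tail}. Such a use of the conformal map of a strip is familiar from \cite{MSS}.

Let $p_n$ be the orthonormal polynomials and $\varphi_n(t)=\int e^{itx}p_n\,d\mu$, with $\varphi_n=0$ after the sequence terminates. Since $E_n\to0$, we have $E_n^2=\sum_{j\ge n}|\varphi_j|^2$. Summation over $n\ge1$ gives the formula for $K$ in \eqref{tail}. In particular $K$ is bounded on bounded intervals.

Now consider the sequence of systems. Let $J'>0$ be a common bound for the strengths of the Hamiltonians, and let $\tau=1/(2kJ')$. By \eqref{norms} and Lemma \ref{series} with $\kappa=0$ and $e^{k\kappa'}=2$,
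\[ \int e^{\pm\tau x}d\mu_N=\big\|O^{(\pm\tau/2)}\big\|^2\le4|O|_0^2 . \]
The right hand side is bounded by assumption. So $\int e^{\tau|x|}d\mu_N\le M$ for all $N$, and the same holds for the weak limit $\mu$. For every polynomial $p$ the function $|e^{itx}-p|^2$ is then uniformly integrable, and its integral against $\mu_N$ tends to its integral against $\mu$. Hence
\[ \limsup_{N\to\infty}E_n(t;\mu_N)\le E_n(t;\mu). \]
For fixed $t$, the inequality \eqref{tail} is a summable majorant independent of $N$. Thus the squares of these inequalities can be summed over $n$.

\medskip
\textbf{8)} The three-term recurrence gives
\[ \varphi_n'=i\,(b_{n+1}\varphi_{n+1}+a_n\varphi_n+b_n\varphi_{n-1}),\qquad b_0=0 . \]
When $E_n^2=1-\sum_{j<n}|\varphi_j|^2$ is differentiated, the sum telescopes, and
\[ \big|(E_n^2)'\big|\le2b_n|\varphi_{n-1}|\,|\varphi_n|\le b_n\left(|\varphi_{n-1}|^2+|\varphi_n|^2\right). \]
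We have $E_n(0)=0$ for $n\ge1$. Integrating and summing over $n$,
\[ K(t)\le\int_0^t\sum_{n\ge0}(b_n+b_{n+1})|\varphi_n(u)|^2\,du\le\int_0^t\big(2\alpha'K(u)+\alpha'+2c\big)\,du . \]
As $K$ is locally bounded, the Gronwall inequality gives \eqref{gron}.

\medskip
\textbf{9)} Put $s=\beta/4$ and $(Y,Z)_0=2^{-N}\tr Y^*Z$. For this product the strings are orthonormal and $L$ is selfadjoint. Let $m_n=(L^nV,L^nV)_0$. For $X=\rho^{-1/2}$,
\[ \rho^{1/4}X\rho^{1/4}=I,\qquad\rho^{1/4}[V,X]\rho^{1/4}=V^{(-s)}-V^{(s)} . \]
Therefore
\begin{equation}\label{ratio}
\frac{\|[V,X]\|^2}{\|X\|^2}=\big(V,4\sinh^2(sL)V\big)_0=2\sum_{n\ge1}\frac{(2s)^{2n}m_n}{(2n)!}.
\end{equation}

To bound $m_h$ from below, keep only the strings of degree $h+1$ in $L^hV$. Denote by $P_e$ the term of $H$ attached to an edge $e$. A commutator with $P_e$ raises the degree by at most one. So these strings come from the sequences $e_1,\dots,e_h$ in which each edge joins a new child to the rooted subtree built so far.

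On each vertex of that subtree the current factor is $\sigma^1$ or $\sigma^2$, and both anticommute with $\sigma^3$. Hence such a sequence contributes $2^hP_{e_h}\cdots P_{e_1}V$. Two terms $P_e,P_{e'}$ anticommute only if the child in one edge is the parent in the other, and the order of two such edges in the sequence is forced. Thus the contribution depends only on the final subtree, and there is no cancellation. Different subtrees give different strings.

A rooted subtree with $l\le h$ vertices can be extended in $l+1$ ways, so there are $(h+1)!$ sequences. The number of rooted subtrees with $h+1$ vertices is the $(h+1)$-st Catalan number, which is at most $4^h$. By the Cauchy--Schwarz inequality,
\[ m_h\ge4^h\,\frac{(h+1)!^2}{4^h}\ge h!^2 . \]
Since $(2h)!\le4^hh!^2$, the term with $n=h$ contributes at least $2s^{2h}$ to \eqref{ratio}. This is \eqref{low}.

\bigskip
\begin{center}\textbf{Overview}\end{center}

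Several parts of the argument apply more widely. The numbers below refer to the steps.

\textbf{2), 3)} In Theorem \ref{bern} the assumptions (A) and (B) serve only to obtain \eqref{ccr}. For any $H$ of degree at most $k$ and any $\beta$, the inequalities \eqref{CK} and \eqref{B} hold for the Wightman product with
\[ \Lambda=12\max_{i,\nu}\big\|(\sigma_i^\nu)^{(\beta/4)}\big\|_\op^2+6\max_{i,\nu,\pm}\sum_j\Big\|\big[(\sigma_i^\nu)^{(\pm\beta/4)},(\sigma_j^\nu)^{(\mp\beta/4)}\big]\Big\|_\op . \]
So Theorem \ref{main} extends to every sequence of Hamiltonians of bounded degree and strength for which this quantity stays bounded. No decay of correlations or uniqueness of the Gibbs state is used.

\textbf{4), 5)} These steps need only \eqref{ccr} and the fact that $\delta_i$ maps $\mP(T,m)$ to $\mP(T\setminus\{i\},m-1)$. Iterating \eqref{ind} controls the higher commutators as well. For $\deg X\le m$ and $r\le m$,
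\[ \sum_{i_1,\dots,i_r\ \mathrm{distinct}}\|\delta_{i_r}\cdots\delta_{i_1}X\|^2\le\Lambda_0^r\,m(m-1)\cdots(m-r+1)\,\|X\|^2 . \]

\textbf{6)} Only the expansion of $O(t)$ in the basis $O_n$ is used. The same proof gives
\[ \mE(X,X)\le12k\Lambda\sum_n(n+1)\,|\langle O_n,X\rangle|^2 \]
for every $X=f(L)O$, with no assumption on the regularity of the Lanczos coefficients.

\end{document}
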